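\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Hyperinvariant half-spaces for generic rank-one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an operator on an infinite-dimensional real or complex Banach space. We prove that for all $F$ in a dense $G_\delta$ set of rank-one operators, and for every scalar $t\ne0$, the operator $T-tF$ has an invariant subspace of infinite dimension and codimension. The subspace can be taken hyperinvariant unless $p(T)$ has finite rank for some irreducible polynomial $p$, and this exception is necessary. This strengthens a theorem of M\"uller and Tcaciuc, which provides one small perturbation with an invariant subspace of this kind on a complex space.
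\end{abstract}
\maketitle

\section{Introduction}

By the examples of Enflo \cite{E} and Read \cite{R}, a Banach space operator need not have a nontrivial closed invariant subspace. Hilbert space operators without nontrivial invariant or hyperinvariant subspaces have recently been announced in \cite{Q} and \cite{O}. It is therefore natural to ask which perturbations of a given operator do have such subspaces.

A perturbation of rank one can always create an eigenvector, so one asks for a \emph{half-space}, that is, a closed subspace whose dimension and codimension are both infinite. Brown and Pearcy \cite{BP} obtained invariant half-spaces for small compact perturbations of Hilbert space operators. The problem for finite rank was posed in \cite{APTT}. It was solved for reflexive complex spaces in \cite{PT} and for all complex spaces in \cite{T1}. The strongest general result is due to M\"uller \cite{M} and Tcaciuc \cite{T3}.

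\begin{theorem}\label{old1}
Every operator $T$ on an infinite-dimensional complex Banach space admits operators $F$ of rank at most one and of arbitrarily small norm for which $T-F$ has an invariant half-space.
\end{theorem}

The perturbation in this theorem is specially constructed. For real spaces only partial results seem to be known, under assumptions on the spectrum; see \cite{TW}. Large families of suitable perturbations have been found for operators with countable spectrum \cite{TW} and, most notably, in the following case.

\begin{theorem}[{\cite{T2}}]\label{old2}
Let $T$ be a quasinilpotent operator on a separable complex Banach space such that neither $T$ nor $T^*$ has an eigenvalue, and let $F$ have rank one. Then $T-tF$ has an invariant half-space for all $t\ne0$ with at most two exceptions.
\end{theorem}

We show that for an arbitrary operator $T$, on a real or complex space of infinite dimension, invariant half-spaces are the rule. \emph{For every $F$ in a dense $G_\delta$ subset of the operators of rank at most one, $T-tF$ has an invariant half-space for all $t\ne0$. The half-space can be chosen hyperinvariant, unless $p(T)$ has finite rank for some irreducible polynomial $p$} (Theorem \ref{main}). Over $\CC$, the excluded operators are those of the form scalar plus finite rank. No finite-rank perturbation of an excluded operator has a hyperinvariant half-space. Taking $t$ small gives Theorem \ref{old1} and also its real version.

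The half-spaces come from a spectral result (Theorem \ref{spec}): for these $F$ and $t$, the new eigenvalues of $T-tF$ accumulate exactly at those points of $\partial\si(T)$ which are not poles of the resolvent. In Section 4 we show that the value $t=0$ has to be omitted, that ``dense $G_\delta$'' cannot be improved to ``open and dense'', and that genericity cannot be replaced by cyclicity of the two vectors which define $F$.

The idea of spanning half-spaces by eigenvectors $(\la_n-T)^{-1}u$ goes back to \cite{APTT} and \cite{PT}. Picard's theorem was applied at an isolated point of the spectrum in \cite{APTT} and \cite{T2}; see \cite{Br} for a related category argument and \cite{BDKMP} for a continuation of \cite{T2}. Other ways of creating spectrum by rank-one perturbations appear in \cite{BK} and \cite{H}. Our proof rests on two further observations. First, a small change of $F=u\otimes f$ adds, approximately, a prescribed small simple fraction to the function $\langle(\la-T)^{-1}u,f\rangle$. Second, adding three such fractions makes this function take all values in a prescribed disc, whatever the shape of the spectrum.

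\section{Preliminaries}

Throughout, $X$ is an infinite-dimensional Banach space over $\KK=\RR$ or $\CC$, with dual $X^*$, and $B(X)$ is the algebra of bounded operators on $X$. The kernel and the range of $T\in B(X)$ are denoted by $N(T)$ and $R(T)$. A closed subspace is \emph{hyperinvariant} for $T$ if it is invariant for all operators in $B(X)$ commuting with $T$. The operator $T$ is \emph{algebraic} if $p(T)=0$ for some non-zero polynomial $p$.

If $\KK=\CC$, put $Y=X$. If $\KK=\RR$, let $Y=X+iX$ with the norm $\|x+iy\|=\max_\theta\|x\cos\theta-y\sin\theta\|$. The conjugation $y\mapsto\bar y$ is then an isometry, and operators and functionals on $X$ extend to $Y$ with the same norm. We use the same letters for the extensions, and all spectral notions refer to them. We write $\rho(T)=\CC\setminus\si(T)$.

For $u\in X$ and $f\in X^*$ let $(u\otimes f)x=\langle x,f\rangle u$. These operators form the set $\cF_1(X)$ of operators of rank at most one. It is closed in $B(X)$, and so it is a complete metric space. For $F=u\otimes f$ and $A\in B(Y)$ we have $\operatorname{tr}(AF)=\langle Au,f\rangle$. An operator of rank at most two has at most two non-zero eigenvalues, counted with multiplicity. Hence
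\begin{equation}\label{trace}
|\operatorname{tr}(AF)-\operatorname{tr}(AF')|\le2\|A\|\,\|F-F'\|\qquad(F,F'\in\cF_1(X)).
\end{equation}

Fix $T\in B(X)$. For $F=u\otimes f$ put
$$
g_F(\la)=\langle(\la-T)^{-1}u,f\rangle\qquad(\la\in\rho(T)).
$$
Since $\la-(T-tF)=(\la-T)\bigl(I+t(\la-T)^{-1}u\otimes f\bigr)$, we have for $t\ne0$ the familiar formula
\begin{equation}\label{eig}
\si(T-tF)\setminus\si(T)=\{\la\in\rho(T):g_F(\la)=-1/t\}.
\end{equation}
Each $\la$ in this set is an eigenvalue of $T-tF$, with eigenvector $(\la-T)^{-1}u$.

Let $\Omega$ be the open set consisting of $\rho(T)$ and the poles of the resolvent of $T$, and let
$$
E=\partial\Omega=\{\mu\in\partial\si(T):\mu\text{ is not a pole of the resolvent}\}.
$$
If $\KK=\RR$, both sets are symmetric about the real axis. If $E=\emptyset$, then $\Omega=\CC$, so $\si(T)$ consists of finitely many poles and $T$ is algebraic.

We shall use the following standard fact:
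\begin{equation}\label{approx}
\inf\{\|(T-\mu)x\|:x\in M,\ \|x\|=1\}=0
\end{equation}
for every $\mu\in E$ and every closed subspace $M\subset Y$ of finite codimension. Indeed, otherwise $T-\mu$ is upper semi-Fredholm. Being a limit of invertible operators, it is then Fredholm of index $0$, and $\mu$ is a pole by the analytic Fredholm theorem.

We also need three classical results; see \cite[Theorem 12.14]{Ru} and \cite[Chapter XII, \S4]{C}.

\begin{theorem}\label{classical}
\begin{itemize}
\item[(i)] {\rm(Rad\'o)} A continuous function on a disc which is holomorphic outside its zero set is holomorphic on the disc.
\item[(ii)] {\rm(Picard)} A holomorphic function on a punctured disc which omits $0$ and $1$ extends meromorphically to the centre.
\item[(iii)] {\rm(Montel)} A sequence of holomorphic functions on a domain which omit $0$ and $1$ has a subsequence converging locally uniformly, in the spherical metric, to a holomorphic function or to $\infty$.
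\end{itemize}
\end{theorem}

For a triple $a=(a_1,a_2,a_3)$ of distinct complex numbers let
$$
\Phi_a(w)=\frac{(w-a_1)(a_2-a_3)}{(w-a_3)(a_2-a_1)}.
$$
This M\"obius map sends $a_1,a_2,a_3$ to $0,1,\infty$. As usual, it allows one to apply (ii) and (iii) to functions which avoid three other functions.

\section{Main result}

We keep $T$, $\Omega$ and $E$ fixed and introduce two pieces of terminology.

\begin{definition}
(a) Let $m\in\NN$. A meromorphic function $h$ on an open set $W$ is \emph{$m$-onto on $W$} if $h-w$ has an isolated zero in $W$ for every $w\in\CC$ with $|w|\le m$.

(b) For $c\in\CC$ and $\mu\in E$ put
$$
r_{c,\mu}(\la)=\frac{c}{\la-\mu}\quad\text{if }\KK=\CC,\qquad
r_{c,\mu}(\la)=\frac{c}{\la-\mu}+\frac{\bar c}{\la-\bar\mu}\quad\text{if }\KK=\RR.
$$
For $\delta>0$ let $\cR_\delta$ be the set of sums of at most three functions $r_{c,\mu}$ with $\mu\in E$ and $|c|<\delta$. These sums are holomorphic on $\Omega$.
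\end{definition}

The functions which are $m$-onto on $W$ form an open subset of the space of holomorphic functions on $W$, with the topology of locally uniform convergence. To see this, let $B\subset W$ be a closed disc centred at an isolated zero of $h-w_0$, with $|h-w_0|\ge2\eta>0$ on $\partial B$. By Rouch\'e's theorem, $\tilde h-w$ has an isolated zero in $B$ whenever $|\tilde h-h|<\eta$ on $B$ and $|w-w_0|<\eta$. It remains to use the compactness of $\{|w|\le m\}$.

\begin{proposition}\label{P1}
Let $\cU$ be a neighbourhood of $F$ in $\cF_1(X)$. There is $\delta>0$ such that, for every $r\in\cR_\delta$, the function $g_F+r$ can be approximated uniformly on compact subsets of $\rho(T)$ by functions $g_{F'}$ with $F'\in\cU$.
\end{proposition}

\begin{proof}
Write $F=u_0\otimes f_0$. Choose $\e>0$ such that $u\otimes f\in\cU$ whenever $\|u-u_0\|\le3\e$ and $\|f-f_0\|\le3\e$, and put $\delta=\e^2/12$. The proposition follows from three applications of the following claim.

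\emph{Let $u\in X$, $f\in X^*$, $\mu\in E$, $|c|<\delta$, and let $K\subset\rho(T)$ be compact. Then $g_{u\otimes f}+r_{c,\mu}$ is a uniform limit on $K$ of functions $g_{(u+u')\otimes(f+f')}$ with $u'\in X$, $f'\in X^*$, $\|u'\|\le\e$ and $\|f'\|\le\e$.}

Let $\eta>0$. By compactness there is a subspace $L\subset Y$, spanned by finitely many vectors of $X$, such that $\dist((\la-T)^{-1}u,L)<\eta$ for all $\la\in K$. Choose finitely many $\varphi_j\in Y^*$ of norm one with $\max_j|\langle v,\varphi_j\rangle|\ge\|v\|/2$ for all $v\in L$. Let $M\subset Y$ be the intersection of the kernels of $f$ and of all $\varphi_j$. For $x\in M$ and $v\in L$ we have $\|v\|\le2\|x+v\|$, and so $\|x\|\le3\|x+v\|$.

By \eqref{approx} there is a unit vector $x\in M$ with $\|(T-\mu)x\|<\eta$. Since $\dist(x,L)\ge1/3$, there is $\varphi\in Y^*$ with $\|\varphi\|\le1$, $\varphi|_L=0$ and $|\langle x,\varphi\rangle|\ge1/3$. If $\KK=\CC$, put $\psi=\varphi$. If $\KK=\RR$, then $\varphi=\psi_1+i\psi_2$, where $\psi_1,\psi_2\in X^*$ have norm at most one and vanish on $L$; let $\psi$ be one of them for which $|\langle x,\psi\rangle|\ge1/6$. Set
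$$
f'=\e\psi,\qquad y=\frac{c\,x}{\langle x,f'\rangle},\qquad
u'=\begin{cases}y&\text{if }\KK=\CC,\\ y+\bar y&\text{if }\KK=\RR.\end{cases}
$$
Then $\|y\|\le6|c|/\e\le\e/2$, so $\|u'\|\le\e$. Moreover $\langle y,f+f'\rangle=c$, and
$$
(\la-T)^{-1}y=\frac{y}{\la-\mu}+\frac{(\la-T)^{-1}(T-\mu)y}{\la-\mu}.
$$
If $\KK=\RR$, the same holds for $\bar y$, with $\bar c$ and $\bar\mu$. Therefore
$$
\langle(\la-T)^{-1}u',f+f'\rangle=r_{c,\mu}(\la)+O(\eta)\qquad(\la\in K),
$$
with a constant depending only on $T$, $K$, $\e$ and $\|f\|$. Finally $|\langle(\la-T)^{-1}u,f'\rangle|\le\e\eta$ on $K$, because $f'$ vanishes on $L$. Since $\eta$ was arbitrary, the claim follows.
\end{proof}

The next proposition involves no operator theory.

\begin{proposition}\label{P2}
Let $g$ be a meromorphic function on $\Omega$ which does not extend meromorphically to any isolated point of $E$. Let $D$ be an open disc meeting $E$, let $m\in\NN$ and $\delta>0$. Then there is $r\in\cR_\delta$ such that $g+r$ is $m$-onto on $\Omega\cap D$.
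\end{proposition}

\begin{proof}
Suppose not. Then for each $r\in\cR_\delta$ there is $w(r)\in\CC$ with $|w(r)|\le m$ such that
\begin{equation}\label{omit}
g+r-w(r)\ \text{ has no isolated zero in }\Omega\cap D.
\end{equation}
Thus, on any domain contained in $\Omega\cap D$, the functions $g$ and $w(r)-r$ agree either everywhere or nowhere. Note also that a connected set which meets $\Omega$ and misses $E$ is contained in $\Omega$.

Assume first that $E\cap D$ has an isolated point $\mu$. Take distinct $c_1,c_2,c_3\in(0,\delta)$ and put $a_j=w(r_{c_j,\mu})-r_{c_j,\mu}$. These rational functions have different residues at $\mu$. Hence their values are finite and distinct at each point of a small punctured disc about $\mu$, contained in $\Omega\cap D$. On this punctured disc $g$ is not rational, so it agrees nowhere with any $a_j$. With $a=(a_1,a_2,a_3)$, the function $\Phi_{a(\la)}(g(\la))$ omits $0$, $1$ and $\infty$. By Picard's theorem it extends meromorphically to $\mu$. Then so does $g$, a contradiction.

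From now on $E\cap D$ has no isolated points. After shrinking $D$, we are in one of two cases:
\begin{itemize}
\item[(A)] $\KK=\CC$, or $\KK=\RR$ and $D\cap\RR=\emptyset$;
\item[(B)] $\KK=\RR$ and $E\cap D\subset\RR$.
\end{itemize}

\smallskip
\emph{Step 1. There are $\mu\in E\cap D$ and $\la_n\in\Omega$ such that $\la_n\to\mu$ and $(g(\la_n))$ is bounded.}

Otherwise $g(\la)\to\infty$ as $\la\in\Omega$ tends to any point of $E\cap D$. Choose a disc $D'\subset D$, centred at a point of $E$, such that $g$ has no zeros in $\Omega\cap D'$. The function equal to $1/g$ on $\Omega\cap D'$ and to $0$ on $D'\setminus\Omega$ is continuous, and so it is holomorphic by Rad\'o's theorem. Its zeros accumulate at the centre of $D'$, so it vanishes identically. This is impossible, since $\Omega\cap D'\ne\emptyset$.

\smallskip
\emph{Step 2. Rescaling.}

Let $d_n=\dist(\la_n,E)>0$ and choose $\mu_n\in E$ with $|\la_n-\mu_n|=d_n$. Then $d_n\to0$ and $\mu_n\to\mu$. We pass to subsequences without changing notation. So we may assume that $\mu_n\in D$ and that $\zeta_n=(\la_n-\mu_n)/d_n$ converges to a point $\zeta$ with $|\zeta|=1$. Case (B) splits in two:
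\begin{itemize}
\item[(B1)] there are $\mu_n'\in E\cap D$ such that $(\mu_n'-\mu_n)/d_n\to\xi\in\RR\setminus\{0\}$;
\item[(B2)] for each $n$ the annulus $\{\la:d_n/2<|\la-\mu_n|<2d_n\}$ misses $E$.
\end{itemize}
Put $V=\{z:|z-\zeta|<1/2\}$ in cases (A) and (B1), and $V=\{z:1/2<|z|<2\}$ in case (B2). Then $\zeta\in V$, $0\notin V$, and $\mu_n+d_nV\subset\Omega\cap D$ for large $n$. In case (B1) we have $|\xi-\zeta|\ge1$, so $\xi\notin V$.

Let $\mathcal L$ be the following linear space of functions on $V$. In case (A) it is the complex span of $1$ and $1/z$. In case (B1) it is the real span of $1$, $1/z$ and $1/(z-\xi)$. In case (B2) it is the real span of $1$ and $1/z$. We claim that for every $\ell\in\mathcal L$ there are $r_n\in\cR_\delta$ such that
\begin{equation}\label{attain}
r_n(\mu_n+d_nz)\to\ell(z)\quad\text{locally uniformly on }V.
\end{equation}
It is enough to obtain each term of $\ell$ from single fractions.

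Consider a constant $b\in\mathcal L$. There are points $\nu\in E\cap D$, $\nu\ne\mu$, arbitrarily close to $\mu$. If $\nu$ is close enough, then
\begin{equation}\label{const}
r_{c,\nu}(\mu)=b\quad\text{for some $c$ with }|c|<\delta.
\end{equation}
Indeed, take $c=b(\mu-\nu)$ if $\KK=\CC$, and $c=b(\mu-\nu)/2$ in case (B). In the remaining case $\mu\notin\RR$, and the real-linear map $c\mapsto r_{c,\nu}(\mu)$ of $\CC$ satisfies
$$
|r_{c,\nu}(\mu)|\ge|c|\bigl(|\mu-\nu|^{-1}-|\mu-\bar\nu|^{-1}\bigr).
$$
The last factor tends to $\infty$ as $\nu\to\mu$, so the map is invertible, with an inverse of arbitrarily small norm. This proves \eqref{const}, and then $r_{c,\nu}(\mu_n+d_nz)\to b$ uniformly on $V$.

The term $b/z$ is obtained from $r_{bd_n,\mu_n}$ in case (A). Here, if $\KK=\RR$, the conjugate fraction $\bar bd_n/(\mu_n-\bar\mu_n+d_nz)$ tends to $0$. In case (B) the term $b/z$ is obtained from $r_{bd_n/2,\mu_n}$, and the term $b/(z-\xi)$ from $r_{bd_n/2,\mu_n'}$. Since $d_n\to0$, the coefficients are eventually smaller than $\delta$. This proves \eqref{attain}.

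\smallskip
\emph{Step 3. A subsequence of $G_n(z)=g(\mu_n+d_nz)$ converges on $V$ to a meromorphic function $G$ with $G(\zeta)\ne\infty$.}

By \eqref{const} there are $s_1,\dots,s_4\in\cR_\delta$, holomorphic near $\mu$, with $s_j(\mu)=3mj$. Put $a_j=w(s_j)-s_j$. The four numbers $a_j(\mu)$ are distinct. So, for large $n$, the four functions $a_j$ take distinct values at each point of the domain $\mu_n+d_nV$, and at most one of them is identical with $g$ there. After passing to a subsequence and renumbering, \eqref{omit} shows that $g$ agrees nowhere on $\mu_n+d_nV$ with $a_1$, $a_2$ or $a_3$. With $a=(a_1,a_2,a_3)$, the functions
$$
z\mapsto\Phi_{a(\mu_n+d_nz)}(G_n(z))
$$
therefore omit $0$, $1$ and $\infty$ on $V$. By Montel's theorem, a subsequence of them converges. The maps $\Phi_{a(\mu_n+d_nz)}^{-1}$ converge to $\Phi_{a(\mu)}^{-1}$ uniformly on the Riemann sphere and uniformly in $z\in V$. Hence $G_n\to G$ locally uniformly in the spherical metric, where $G$ is meromorphic or identically $\infty$. Since $G_n(\zeta_n)=g(\la_n)$ is bounded, $G(\zeta)\ne\infty$.

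\smallskip
\emph{Step 4. Conclusion.}

There are $z_0\in V$ and a non-constant $\ell\in\mathcal L$ with $G(z_0)\ne\infty$ and $\ell(z_0)=0$. In case (A) take $z_0=\zeta$ and $\ell=1/z-1/\zeta$. In case (B1) take $z_0=\zeta$; the space $\mathcal L$ has real dimension three, so it contains a non-zero function vanishing at $\zeta$. In case (B2) take a real point $z_0\in V$ which is not a pole of $G$, and $\ell=1/z-1/z_0$.

Choose a closed disc $B\subset V$ centred at $z_0$ such that $G$ has no poles in $B$ and $\ell$ has no zeros on $\partial B$. Multiplying $\ell$ by a positive number, we may assume that
$$
\min_{\partial B}|\ell|>\max_B|G|+m.
$$
Let $r_n$ be as in \eqref{attain}. For large $n$ the function
$$
h_n(z)=G_n(z)+r_n(\mu_n+d_nz)-w(r_n)
$$
is holomorphic near $B$ and satisfies $|h_n-\ell|<|\ell|$ on $\partial B$. By Rouch\'e's theorem $h_n$ has an isolated zero in $B$. This contradicts \eqref{omit}.
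\end{proof}

\begin{theorem}\label{spec}
Let $T\in B(X)$. There is a dense $G_\delta$ set $\cG\subset\cF_1(X)$ such that, for all $F\in\cG$ and $t\in\CC\setminus\{0\}$, the set $\si(T-tF)\setminus\si(T)$ consists of eigenvalues of $T-tF$ which are isolated in $\si(T-tF)$, and its set of accumulation points is exactly $E$.
\end{theorem}

\begin{proof}
Let $0\ne A\in B(Y)$. The set $\{F\in\cF_1(X):\operatorname{tr}(AF)\ne0\}$ is open by \eqref{trace}. It is also dense. Indeed, there are $u_0\in X$ and $f_0\in X^*$ with $\langle Au_0,f_0\rangle\ne0$, and then $\langle A(u+su_0),f+sf_0\rangle$ is a non-zero polynomial in $s\in\RR$ for all $u$ and $f$.

We apply this to countably many operators $A$: all non-zero Laurent coefficients of the resolvent at the isolated points of $\si(T)$, and the operators $(\la-T)^{-2}$, with one point $\la$ chosen in each component of $\rho(T)$. By Baire's theorem we obtain a dense $G_\delta$ set $\cG_0\subset\cF_1(X)$ such that for $F\in\cG_0$:
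\begin{itemize}
\item[(a)] $g_F$ is not constant on any component of $\rho(T)$;
\item[(b)] $g_F$ is meromorphic on $\Omega$ and has a pole at each pole of the resolvent;
\item[(c)] $g_F$ does not extend meromorphically to any isolated point of $E$.
\end{itemize}
For (c), note that an isolated point of $E$ is either a limit of poles of the resolvent or an isolated essential singularity of it.

For an open disc $D$ meeting $E$ and $m\in\NN$ let
$$
\cG(D,m)=\{F\in\cF_1(X):g_F\text{ is $m$-onto on }\rho(T)\cap D\}.
$$
This set is open, by \eqref{trace} and the openness of the $m$-onto property. To show that it is dense, let $\cU\subset\cF_1(X)$ be open and non-empty. Pick $F\in\cU\cap\cG_0$ and let $\delta$ be given by Proposition \ref{P1}. By (c) and Proposition \ref{P2} there is $r\in\cR_\delta$ such that $g_F+r$ is $m$-onto on $\Omega\cap D$. By (b), it is $m$-onto on $\rho(T)\cap D$. By Proposition \ref{P1} and openness, the same is true of $g_{F'}$ for some $F'\in\cU$.

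Let $\cG$ be the intersection of $\cG_0$ and of all sets $\cG(D,m)$, where $m\in\NN$ and $D$ is a disc with rational centre and radius which meets $E$. Then $\cG$ is a dense $G_\delta$ set. Let $F\in\cG$ and $t\ne0$. By \eqref{eig}, the set $\si(T-tF)\setminus\si(T)$ consists of eigenvalues and meets every neighbourhood of every point of $E$. By (a) and (b) it has no accumulation point in $\Omega$. As it lies in $\rho(T)\subset\Omega$, its points are isolated in $\si(T-tF)$ and its set of accumulation points is $\partial\Omega=E$.
\end{proof}

If $T$ is algebraic, there are only finitely many new eigenvalues, and we argue directly.

\begin{lemma}\label{alg}
Let $T\in B(X)$ be algebraic and let $S-T$ have finite rank, where $S\in B(X)$. Then $S$ has an invariant half-space. It has a hyperinvariant half-space if and only if there is no irreducible polynomial $p\in\KK[z]$ such that $p(T)$ has finite rank.
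\end{lemma}

\begin{proof}
The polynomials $q\in\KK[z]$ for which $q(T)$ has finite rank form a non-zero proper ideal. The operator $S$ gives the same ideal, since $q(S)-q(T)$ has finite rank. Let $p$ be its monic generator. The ideal contains an irreducible polynomial if and only if $p$ is irreducible.

Suppose that $p=p_1p_2$ with $p_1,p_2$ non-constant. Both $p_1(S)$ and $p_2(S)$ have infinite rank. So the hyperinvariant subspace $N(p_1(S))$ has infinite codimension. It has infinite dimension because $p_1(S)$ maps $R(p_2(S))$ into the finite-dimensional space $R(p(S))$.

Suppose now that $p$ is irreducible. The subspace $Z=N(p(S))$ has finite codimension. If $\deg p=1$, then $S$ is scalar on $Z$. Otherwise $\KK=\RR$ and $p=(z-a)^2+b^2$ with $b\ne0$. Then $J=(S-a)/b$ satisfies $J^2=-I$ on $Z$, so it makes $Z$ a complex Banach space, under an equivalent norm, on which $S$ is scalar. Every infinite-dimensional Banach space contains a half-space, namely the closed span of the even terms of a basic sequence. So in both cases $S$ has an invariant half-space.

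Finally, let $p$ be irreducible and let $M$ be an infinite-dimensional hyperinvariant subspace for $S$. Pick $x\in M\setminus R(p(S))$ and $y\in Z$. If $\deg p=1$, choose $f\in R(p(S))^\perp$ with $\langle x,f\rangle=1$ and put $A=y\otimes f$. If $\deg p=2$, then $J^2=-I$ on $X/R(p(S))$, so $x$ and $Jx$ are linearly independent modulo $R(p(S))$. Choose $f\in R(p(S))^\perp$ with $\langle x,f\rangle=1$ and $\langle Jx,f\rangle=0$, and put $A=y\otimes f-Jy\otimes J^*f$. Then $AJ=y\otimes J^*f+Jy\otimes f=JA$. In both cases $AS=SA$ and $Ax=y$. Hence $M\supset Z$, and $M$ is not a half-space.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be an infinite-dimensional Banach space over $\KK=\RR$ or $\CC$, and let $T\in B(X)$. There is a dense $G_\delta$ set $\cG\subset\cF_1(X)$ such that for every $F\in\cG$ and every non-zero $t\in\KK$:
\begin{itemize}
\item[(i)] $T-tF$ has an invariant half-space;
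\item[(ii)] $T-tF$ has a hyperinvariant half-space, unless $p(T)$ has finite rank for some irreducible polynomial $p\in\KK[z]$.
\end{itemize}
In the case excluded in {\rm(ii)}, no finite-rank perturbation of $T$ has a hyperinvariant half-space.
\end{theorem}

\begin{proof}
If $p(T)$ has finite rank for some $p\ne0$, then $T$ is algebraic. For algebraic $T$ all assertions follow from Lemma \ref{alg}, with $\cG=\cF_1(X)$.

Let $T$ be non-algebraic, so that $E\ne\emptyset$. Take $\cG$ from Theorem \ref{spec}, and let $S=T-tF$ with $F\in\cG$ and $0\ne t\in\KK$. Then $\si(S)$ has infinitely many distinct isolated points $\la_1,\la_2,\dots$. If $\KK=\RR$, we may take them in the closed upper half-plane, by the symmetry of $\si(S)$.

Let $P_n$ be the Riesz projection of $S$ for the set $\{\la_n\}$ if $\KK=\CC$, and for $\{\la_n,\bar\la_n\}$ if $\KK=\RR$. In the real case $P_n$ commutes with the conjugation, so in both cases it is a projection on $X$. We have $P_n\ne0$ and $P_kP_n=0$ for $k\ne n$, and each $P_n$ commutes with every operator commuting with $S$. Hence the closed span
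$$
M=\bigvee_{n=1}^\infty R(P_{2n})
$$
is hyperinvariant for $S$ and infinite-dimensional. The projections $P_{2n-1}$ vanish on $M$. So non-zero vectors $x_n\in R(P_{2n-1})$ are linearly independent modulo $M$, and $M$ is a half-space.
\end{proof}

\section{Sharpness}

One might hope that a generic $F$ could be replaced by any $F=u\otimes f$ with $u$ cyclic for $T$ and $f$ cyclic for $T^*$, at least for some $t$. We show that this is false even on Hilbert space.

Let $\omega_n=\exp(n^{2/3})$, and let $H$ be the Hilbert space of power series $h=\sum_{n\ge0}h_nz^n$ with $\|h\|^2=\sum|h_n|^2\omega_n^2<\infty$. Let $S\in B(H)$ be multiplication by $z$. The backward shift $Bh=(h-h_0)/z$ is a contraction on $H$. The elements of $H$ are smooth on the closed unit disc. By the quasianalyticity theorem of Carleson, Rodrigues-Salinas and Korenblum (see \cite{S}), a non-zero $h\in H$ has only finitely many zeros in the closed disc, each of finite order.

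Results like the next lemma are due to Domar \cite{D}. We include a direct proof for our weight.

\begin{lemma}\label{domar}
Every non-zero closed $S$-invariant subspace $M\subset H$ contains $p\,\CC[z]$ for some polynomial $p\ne0$. In particular, $M$ has finite codimension.
\end{lemma}

\begin{proof}
Take $h\in M$ with $\|h\|=1$. Write $h=pk$, where $p$ is a monic polynomial of degree $d$ with zeros in the closed unit disc, and $k$ has no zeros there. If $h(\zeta)=0$ and $|\zeta|\le1$, then $h/(z-\zeta)$ has the coefficients $\sum_{i>j}h_i\zeta^{i-j-1}$. Using this $d$ times gives $k_j=O(\exp(-\frac56j^{2/3}))$.

Let $f\in M^\perp\subset H^*$, $\|f\|\le1$, and put $f_n=\langle z^n,f\rangle$. Then $\sum|f_n|^2\omega_n^{-2}\le1$ and
\begin{equation}\label{rec}
\sum_{j\ge0}h_jf_{n+j}=0\qquad(n\ge0).
\end{equation}
We show that $(f_n)$ grows at most polynomially. Put $\Psi(\la)=\sum_{n\ge0}f_n\la^{-n-1}$ for $|\la|>1$. For $N\in\NN$ let $h^{[N]}$ and $k^{[N]}$ be the Taylor polynomials of order $N$, and let $|\la|=r=\exp(\frac23N^{-1/3})$. By \eqref{rec},
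$$
h^{[N]}(\la)\Psi(\la)=\sum_{0\le i<j\le N}h_jf_i\la^{j-i-1}-\sum_{n\ge0}\la^{-n-1}\sum_{j>N}h_jf_{n+j}.
$$
The numbers $\alpha_i=\omega_ir^{-i}$ increase for $i\le N$ and decrease for $i\ge N$. So each term of the first sum has modulus at most $\alpha_i/\alpha_j\le1$. By the Cauchy--Schwarz inequality and the concavity of $\log\omega_n$, we have $|\sum_{j>N}h_jf_{n+j}|\le\omega_{n+N}/\omega_N$. So the second sum has modulus at most $\sum_{i\ge N}\alpha_i/\alpha_N$. This is $O(N)$, because $\alpha_N\ge1$ and $\alpha_i\le\exp(-\frac16iN^{-1/3})$ for $i\ge8N$. Thus $h^{[N]}(\la)\Psi(\la)=O(N^2)$.

For $j\le N$ we have $|k_j|r^j=O(\exp(-\frac16j^{2/3}))$. Hence $k^{[N]}(re^{i\theta})\to k(e^{i\theta})$ uniformly as $N\to\infty$. Also $h^{[N]}-pk^{[N]}$ involves only the coefficients $k_j$ with $N-d<j\le N$, so on $|\la|=r$ it tends to $0$ faster than any power of $1/N$. Since $|p(\la)|\ge(r-1)^d$, there is $c>0$ with $|h^{[N]}(\la)|\ge cN^{-d}$ for large $N$. So $\Psi=O(N^{d+2})$ on $|\la|=r$, and Cauchy's estimate with $N=n^3$ gives $f_n=O(n^{3d+6})$.

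The function $1/k$ is smooth on the closed disc, so its Taylor coefficients $b_i$ decrease faster than any power. By \eqref{rec} and absolute convergence,
$$
\langle z^np,f\rangle=\sum_{i,j\ge0}b_ih_jf_{n+i+j}=0\qquad(n\ge0).
$$
Hence $p\,\CC[z]\subset M$. Since polynomials are dense in $H$, the codimension of $M$ is at most $d$.
\end{proof}

\begin{theorem}\label{sharp}
Let $\mathcal N$ be the set of all $F\in\cF_1(H)$ such that $S-tF$ has no invariant half-space for any $t\in\CC$. Then:
\begin{itemize}
\item[(i)] $\mathcal N$ is dense in $\cF_1(H)$;
\item[(ii)] $\mathcal N$ contains an operator $u\otimes f$ with $u$ cyclic for $S$ and $f$ cyclic for $S^*$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The argument is similar to the one used for Donoghue operators in \cite{TW}. Let $u\in H$, and let $f\in H^*$ vanish on $z^NH$ for some $N$. Such operators $F=u\otimes f$ are dense in $\cF_1(H)$. On the finite-codimensional subspace $z^NH$ we have $S-tF=S$. If $M$ is an infinite-dimensional closed invariant subspace for $S-tF$, then $M\cap z^NH$ is therefore a non-zero $S$-invariant subspace. By Lemma \ref{domar}, $M$ has finite codimension. So $F\in\mathcal N$.

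(ii) Let $u=1$ and $\langle h,f\rangle=\sum_{n\ge0}h_n/(n+1)!$. Clearly $u$ is cyclic. The preannihilator of $\{S^{*n}f:n\ge0\}$ is $S$-invariant. If it were non-zero, then by Lemma \ref{domar} the sequence $1/(n+1)!$ would satisfy a linear recurrence with constant coefficients. This is impossible, because $e^z$ is not rational. So $f$ is cyclic.

For an entire function $\psi=\sum\psi_jz^j$ define $f_\psi\in H^*$ by
$$
\langle h,f_\psi\rangle=(\psi(B)Sh)(0)=\sum_{j\ge1}\psi_jh_{j-1}.
$$
Since $(B^jS-SB^j)h=h_{j-1}\cdot1$ for $j\ge1$, we have
\begin{equation}\label{comm}
\psi(B)S=S\psi(B)+1\otimes f_\psi.
\end{equation}
Fix $t\in\CC$ and put $\psi(z)=1+t(e^z-1)$, so that $f_\psi=tf$. Write $\psi=qv$, where $q$ is a polynomial, $v$ is entire without zeros in the closed unit disc, and $q(0)=v(0)=1$. Then $v(B)$ is invertible and $q(B)1=v(B)1=1$. Applying \eqref{comm} to $v$, we get
$$
\langle h,f_\psi\rangle=(q(B)v(B)Sh)(0)=\langle v(B)h,f_q\rangle+\langle h,f_v\rangle.
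$$
Consequently
$$
v(B)(S-1\otimes f_\psi)=Sv(B)+1\otimes(f_v-f_\psi)=(S-1\otimes f_q)v(B).
$$
So $S-t\,u\otimes f$ is similar to $S-1\otimes f_q$. The functional $f_q$ vanishes on $z^{\deg q}H$, so this operator has no invariant half-space by the proof of (i).
\end{proof}

\end{document}
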